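\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pf}{{\bf Proof: }}

\title{Reconstruction of large permutation graphs\\ and two-dimensional posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Reconstruction Conjecture asserts that a graph with at least three vertices is
determined by its vertex-deleted subgraphs. There is a parallel conjecture for
posets with at least four elements.

Permutation graphs are the comparability graphs of the posets of dimension at most
two. They have been known to be recognizable since 1983, and some subclasses, such
as the bipartite permutation graphs, are known to be reconstructible.

In this paper we prove that every permutation graph with at least 1600 vertices is
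reconstructible, and so is every poset of dimension at most two with at least 1600
elements. Thus both conjectures hold for these classes with at most finitely many
exceptions. The proof studies the ways in which deleting a vertex can break an
implication class.
\end{abstract}

\section{Introduction}

One of the oldest open problems in graph theory asks whether a graph can be
recovered from its vertex-deleted subgraphs. The subgraphs $G-u$ are the {\em cards}
of $G$, and the multiset of their isomorphism types is the {\em deck} of $G$. A graph
is {\em reconstructible} if every graph with the same deck is isomorphic to it. The
Reconstruction Conjecture of Kelly and Ulam states that all graphs with at least
three vertices are reconstructible, cf. \cite{bh,kelly}. It has been verified for
graphs with at most 13 vertices \cite{mckay}. It is known for trees \cite{kelly}, and
it was proved recently for interval graphs \cite{hkos}.

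We consider finite simple graphs and finite posets. A poset is regarded as a
transitive oriented graph. Its underlying graph is its {\em comparability graph}. We
write $U(X)$ for the underlying graph of $X$, so that $U(X)=X$ when $X$ is a graph.
Cards, decks and reconstructibility are defined for posets as they are for graphs.
There are arbitrarily large oriented graphs that are not reconstructible
\cite{stockmeyer}, but it is conjectured that every poset with at least four elements
is reconstructible, cf. \cite{kr,rampon}. Kratsch and Rampon \cite{kr} proved this for
series-parallel posets and for interval orders.

A {\em diagram} of a graph $G$ is a pair $(\prec_1,\prec_2)$ of linear orders of
$V(G)$ such that two vertices are adjacent exactly when the two orders disagree on
them. A graph that has a diagram is a {\em permutation graph}. Equivalently, both $G$
and $\overline{G}$ are comparability graphs \cite{ple}. A poset has {\em dimension at
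most two} if it is the intersection of two linear orders. This holds if and only if
its comparability graph is a permutation graph \cite{bfr}.

It follows from a theorem of von Rimscha \cite{rimscha} that the deck of a graph
determines whether it is a permutation graph. Kiyomi, Saitoh and Uehara proved that
bipartite permutation graphs are reconstructible \cite{ksu1}. They also gave a
polynomial time algorithm that finds a permutation graph with a given deck
\cite{ksu2}, which leaves open whether this graph is unique. Permutations themselves
can be recovered from their one-point deletions when they have length at least five
\cite{raykova,smith}. That result does not carry over to graphs or posets, because a
card may have many diagrams and the deck does not say which of them extends to the
whole graph. To our knowledge, reconstructibility has remained open for permutation
graphs and for posets of dimension two, even for large ones.

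Our approach comes from the work of Hsu and Huang \cite{hh} on obstructions for local
tournament orientation completions. There the direction of one edge forces the
directions of all edges in its implication class. Their key observation
\cite[Proposition 2.8]{hh} is that deleting a vertex can separate two edges of a class
for only three reasons. The vertex is a cut-vertex of the graph, or it is a cut-vertex
of the complement, or it {\em balances} one of the edges, meaning that it is the only
vertex that distinguishes the two ends.

We use the same three alternatives for transitive orientations, with a balanced set of
vertices in place of a balanced edge. If $u$ is a cut-vertex of neither $G$ nor
$\overline{G}$, then forcing determines the diagram of $G-u$ up to four symmetries,
except inside modules of $G$ and inside sets balanced by $u$. This allows us to
compare the isomorphisms belonging to two different cards and to combine them. We
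prove the following:

\begin{theorem} \label{main}
Every permutation graph with at least $1600$ vertices is reconstructible. Every poset
of dimension at most two with at least $1600$ elements is reconstructible.
\end{theorem}

The theorem settles the question for all but finitely many members of each class. It
does not cover permutation graphs with between 14 and 1599 vertices, nor posets with
fewer than 1600 elements.

\section{Preliminary results}

For a set $M$ and a vertex $x$ we write $M+x$ for $M\cup\{x\}$ and $M-x$ for
$M\setminus\{x\}$. We first collect the known facts about decks that we need.

\begin{theorem} \label{known}
Let $X,Y$ be two graphs, or two posets, with $n\geq 4$ vertices and the same deck. Let
$G=U(X)$ and $H=U(Y)$. Then the following statements hold:
\begin{enumerate}[label=(\alph*)]
\item {\rm (Kelly's Lemma \cite{kelly})} Every graph or poset with fewer than $n$
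      vertices has equally many induced copies in $X$ and in $Y$. (This also holds
      when $n=3$.)
\item {\rm (cf. \cite{bh})} $G$ and $H$ have the same degree sequence. If
      $G-u\cong H-u'$, then $u$ and $u'$ have the same degree and the same multiset
      of degrees of neighbours.
\item {\rm \cite{kelly,kr}} If $G$ or $\overline{G}$ is disconnected, then $X\cong Y$.
\item {\rm \cite{rimscha}} If $G$ is a comparability graph, then so is $H$. \qed
\end{enumerate}
\end{theorem}

A vertex $x\notin M$ {\em splits} a set $M$ if it has both a neighbour and a
non-neighbour in $M$. A non-empty set that no vertex splits is a {\em module}. It is
{\em proper} if it is not the whole vertex set. Two vertices are {\em twins} if they
form a module. A graph with at least four vertices is {\em prime} if all its proper
modules are singletons. We shall often use two simple observations. If
$M\cap N\neq\emptyset$, then a vertex that splits $M\cup N$ splits $M$ or $N$. A
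non-empty set that is an interval in both orders of a diagram is a module.

Suppose that $xy,xz$ are edges and $yz$ is not. A transitive orientation contains
$(x,y)$ if and only if it contains $(x,z)$, and we say that the two edges {\em force}
each other. The classes of the equivalence relation generated by forcing are the
{\em implication classes}. Two transitive orientations that agree on one edge agree on
its whole implication class.

We call a graph with at least two vertices {\em doubly connected} if both it and its
complement are connected.

\begin{theorem} \label{gallai} {\rm \cite{gallai}}
Let $G$ be doubly connected. Then the maximal proper modules of $G$ partition $V(G)$,
and a set containing one vertex from each of them induces a prime graph. The edges that
join different maximal proper modules form a single implication class.
\qed
\end{theorem}

We call these modules the {\em parts} of $G$, the prime graph the {\em quotient} of
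$G$, and the edges between different parts the {\em outer} edges. There are at least
four parts, and every proper module lies in one of them. A part is {\em non-trivial}
if it has at least two vertices. If $u$ lies in a non-trivial part, then $G-u$ is
obtained by substituting non-empty graphs into the same prime graph. So $G-u$ is doubly
connected and its parts are the sets $P-u$, where $P$ is a part of $G$.

From one diagram we obtain others by exchanging the two orders, by reversing both, or
by doing both. These operations and the identity are the four {\em symmetries}. The
next proposition is well known, cf. \cite{gallai,kz}.

\begin{proposition} \label{rigid}
Let $G$ be a doubly connected permutation graph. Then the following statements hold:
\begin{enumerate}[label=(\alph*)]
\item Two transitive orientations of $G$ agree on all outer edges or on none. In each
      of them, all edges between two given parts have the same direction.
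\item In every diagram each part is an interval in both orders. Any two diagrams order
      the parts in the same way, up to a symmetry.
\item If $G$ is prime, then $\gamma^2$ is the identity for every automorphism $\gamma$
      of $G$.
\end{enumerate}
\end{proposition}
\pf The first assertion of (a) follows from Theorem~\ref{gallai}. Given a transitive
orientation, choose a vertex in each part and redirect every outer edge according to
the edge between the corresponding chosen vertices. The result is transitive and agrees
with the given orientation on some outer edge, hence on all of them. This proves (a).

The order $\prec_1$ of a diagram orients both $G$ and $\overline{G}$ transitively, and
these two orientations determine the diagram. The graphs $G$ and $\overline{G}$ have
the same parts. By (a) the parts are intervals, and there are at most four ways to
order them. The symmetries realize all four, which proves (b).

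If $G$ is prime, then by (b) $\gamma$ maps a diagram to its image under a symmetry.
Symmetries commute with $\gamma$ and have order at most two. So $\gamma^2$ preserves a
linear order of $V(G)$ and is the identity.
\qed

As in \cite{hh}, a path {\em avoids} a vertex $z$ if it contains neither $z$ nor a
neighbour of $z$.

\begin{proposition} \label{avoid}
If $x\prec_i z\prec_i y$ in a diagram of $G$, then no path between $x$ and $y$ avoids
$z$. In particular, each component of $G$ is an interval in both orders, and $G$ has no
induced cycle of length at least six.
\end{proposition}
\pf A path that avoids $z$ would have an edge $ab$ with $a\prec_i z\prec_i b$. Since
$z$ is adjacent to neither $a$ nor $b$, the three vertices appear in the same way in the
other order. Then $ab$ is not an edge, a contradiction. The assertion about components
follows at once. For cycles, consider three pairwise non-adjacent vertices of the cycle.
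\qed

Kelly's Lemma counts induced subgraphs. We also need to count those that are split by
no further vertex. The following lemma adapts the counting method that Lov\'asz
\cite{lovasz} and M\"uller \cite{muller} used for edge reconstruction.

Let $L$ be a graph with a specified set of {\em roots}. A {\em placement} of $L$ in a
graph $F$ is a pair $(Z,R)$ of disjoint sets such that some isomorphism from
$F[Z\cup R]$ to $L$ maps $R$ onto the set of roots. It is an {\em occurrence} of $L$ if
no vertex outside $Z\cup R$ splits $Z$.

\begin{lemma} \label{count}
Let $G,H$ be graphs with $n\geq 1600$ vertices and the same deck. Let $L$ have at most
$130$ vertices and at most one root. Then $L$ has equally many occurrences in $G$ and
in $H$.
\end{lemma}
\pf Let $m=n-|V(L)|$. For $F\in\{G,H\}$, let $a_j(F)$ be the number of placements
$(Z,R)$ for which exactly $j$ vertices outside $Z\cup R$ split $Z$. Then
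$\sum_j\binom{j}{t}a_j(F)$ counts the triples $(Z,R,T)$ in which $(Z,R)$ is a placement
and $T$ is a set of $t$ further vertices that split $Z$. Whether a triple qualifies
depends only on $F[Z\cup R\cup T]$. By Kelly's Lemma the sum is the same for $G$ and
$H$ whenever $t<m$. Hence the integer polynomial
\[ p(x)=\sum_{j=0}^{m}\bigl(a_j(G)-a_j(H)\bigr)x^j \]
is divisible by $(x-1)^m$, and so $p(x)=c(x-1)^m$ for an integer $c$. The absolute
values of its coefficients sum to $|c|2^m$. Each of $G,H$ has at most $n^{130}$
placements, so $|c|2^{n-130}\leq 2n^{130}$. For $n\geq 1600$ we have
$n>131+130\log_2 n$. Thus $c=0$ and $a_0(G)=a_0(H)$.
\qed

For the rest of the paper, $X$ is a permutation graph or a poset of dimension at most
two, with $n\geq 1600$ vertices, and $Y$ is a graph or a poset, respectively, with the
same deck. We fix a bijection $u\mapsto u'$ from $V(X)$ to $V(Y)$ and isomorphisms
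\[ \varphi_u : X-u\rightarrow Y-u'. \]
Let $G=U(X)$ and $H=U(Y)$. Theorem~\ref{known}(d), applied to $G$ and to
$\overline{G}$, shows that $H$ is a permutation graph. Our aim is to prove that
$X\cong Y$. In view of Theorem~\ref{known}(c) we assume that $G$ and $H$ are doubly
connected.

\section{Graphs with large modules}

By Proposition~\ref{rigid}(a), $X$ is determined by its quotient (which is oriented
when $X$ is a poset) and by the graphs or posets induced on its parts. For graphs,
Brignall, Georgiou and Waters \cite{bgw} showed how to recover the quotient and the
list of parts from the deck. We give the argument in a form that includes posets, and
then use Proposition~\ref{rigid}(c) to put the parts in their places.

\begin{lemma} \label{quotient}
Suppose that $G$ has $k$ parts, one of which has at least three vertices. Then $H$ has
$k$ parts, and $u$ lies in a non-trivial part of $G$ if and only if $u'$ lies in a
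non-trivial part of $H$.
\end{lemma}
\pf Suppose first that $H$ is prime. Every prime graph with $n\geq 5$ vertices has a
prime induced subgraph with $n-1$ or $n-2$ vertices \cite{er}. By Kelly's Lemma $G$ has
such a subgraph too. It does not fit in a part of $G$, so it has at most one vertex in
each part. Hence $k\geq n-2$, and $G$ has a module with exactly three vertices. By
Lemma~\ref{count}, applied with no root, so does $H$. This is a contradiction, so $H$
has a non-trivial part.

If $u$ lies in a non-trivial part of $G$, then $G-u$ is doubly connected and has $k$
parts. Otherwise $G-u$ is partitioned into $k-1$ proper modules, so it either is not
doubly connected or has fewer than $k$ parts. Thus $k$ is the largest number of parts of
a doubly connected card, and it is attained exactly by deleting a vertex of a
non-trivial part. The same description applies to $H$.
\qed

\begin{theorem} \label{modules}
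If $G$ or $H$ has a proper module with at least three vertices, then $X\cong Y$.
\end{theorem}
\pf By symmetry assume that $G$ has such a module. By Lemma~\ref{quotient}, $G$ and $H$
have the same number $k$ of parts and the same number $s$ of vertices in non-trivial
parts. So each has $s-(n-k)$ non-trivial parts.

Suppose that $G$ has only one non-trivial part $M$. For $u\in M$, the set $M-u$ is the
only non-trivial part of $G-u$, and likewise in $H-u'$. We may therefore label $Y$ so
that $M$ is its non-trivial part and $X,Y$ differ only inside $M$. Moreover $X[M]$ and
$Y[M]$ have the same deck. For any set $Z$, the isomorphism type of $X[Z]$ is determined
by $Z\setminus M$ and the isomorphism type of $X[Z\cap M]$, and the same rule applies in
$Y$. By Kelly's Lemma for $X[M]$ and $Y[M]$, the sets $Z\neq M$ induce equally many
copies of $X[M]$ in $X$ and in $Y$. Kelly's Lemma for $X$ and $Y$ now gives
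$Y[M]\cong X[M]$, and so $X\cong Y$.

Suppose now that there are at least two non-trivial parts, so that every part has fewer
than $s$ vertices. Let $c(A)$ be the number of parts of $X$ of isomorphism type $A$. For
$2\leq|A|<s$, the total number of parts of type $A$ in the doubly connected cards with
$k$ parts is
\[ (s-|A|)\,c(A)+\sum_{|B|=|A|+1} d(A,B)\,c(B), \]
where $d(A,B)$ is the number of cards of $B$ of type $A$. By downward induction on
$|A|$, $X$ and $Y$ have the same multiset of types of parts.

Let $K$ be the quotient of $X$. Describe $X$ by the function $f$ that assigns to each
vertex of $K$ the type of its part. Assume that $X\not\cong Y$. Let $i\in V(K)$ satisfy
$|f(i)|\geq 2$ and let $u$ lie in the part of $i$. The isomorphism $\varphi_u$ shows that
$Y$ is described by a function $h_i$ on $V(K)$ that arises from $f$ by removing a vertex
at $i$ and then adding a vertex at some $j$. The functions $f$ and $h_i$ are different
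but have the same multiset of values. Hence $j\neq i$, $|f(j)|=|f(i)|-1$, and $h_i$ is
obtained from $f$ by interchanging the values at $i$ and $j$.

Choose $i$ with $|f(i)|\geq 3$. Then $|f(j)|\geq 2$, so $Y$ is also described by a
function $h_j$, obtained from $f$ by interchanging the values at $j$ and at some $\ell$
with $|f(\ell)|=|f(i)|-2$. The functions $h_i$ and $h_j$ differ at exactly the three
vertices $i,j,\ell$. Since both describe $Y$, we have $h_j=h_i\circ\gamma$ for an
automorphism $\gamma$ of $K$. By Proposition~\ref{rigid}(c), $\gamma$ pairs up the
vertices $t$ with $h_i(t)\neq h_i(\gamma(t))$. So their number is even, a contradiction.
\qed

From now on we assume that every proper module of $G$ or of $H$ has at most two
vertices. The non-trivial parts are then the pairs of twins, and each vertex has at most
one twin.

The next lemma lets us work with the underlying graphs. Call an isomorphism from $G$ to
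$H$ {\em faithful} if $X$ is a graph, or if $X$ is a poset and the isomorphism preserves
the direction of some arc whose ends are not twins.

\begin{lemma} \label{faithful}
If there is a faithful isomorphism from $G$ to $H$, then $X\cong Y$.
\end{lemma}
\pf Let $X$ be a poset. By Proposition~\ref{rigid}(a) the isomorphism preserves the
direction of every outer edge. If it reverses an arc between twins, interchange the
images of these twins. By the same proposition this does not affect the outer edges.
\qed

\section{Graphs with few ordinary vertices}

We call a vertex $u$ {\em ordinary} if it is a cut-vertex of neither $G$ nor
$\overline{G}$, that is, if $G-u$ is doubly connected. In this section we treat the case
when at most 128 vertices are ordinary. We first show that $G$ or its complement
contains a long path of vertices of degree two. The proof uses the standard dominating
path of a graph without asteroidal triples, cf. \cite{cos}.

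\begin{lemma} \label{thread}
Suppose that $G$ has at most $128$ ordinary vertices. Then some
$F\in\{G,\overline{G}\}$ contains a path $x_1x_2\dots x_9$ of cut-vertices of degree two.
\end{lemma}
\pf Choose $F\in\{G,\overline{G}\}$ with more than two cut-vertices. We claim that
$\overline{F}$ has no cut-vertex. Suppose that $z$ is one. Then $V(F)-z$ has a partition
into non-empty sets $A,B$ with $|A|\leq|B|$ such that $F$ contains all edges between
them. A cut-vertex of $F$ must be the only vertex of $A$ or the only neighbour of $z$.
So there are at most two, a contradiction. Hence all but at most 128 vertices are
cut-vertices of $F$.

Take a diagram of $F$ and a shortest path $P$ between the first and the last vertex of
$\prec_1$. By Proposition~\ref{avoid} every vertex outside $P$ has a neighbour on $P$. No
vertex outside $P$ is therefore a cut-vertex, and so there are at most 128 of them. The
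neighbours on $P$ of each such vertex lie in a subpath with at most three vertices.
Remove these subpaths and the two ends from $P$. At least $n-128-384-2\geq 1086$ vertices
of $P$ remain. They have degree two in $F$ and form at most 129 subpaths. Since
$8\cdot 129<1086$, one of these contains a path $x_1x_2\dots x_9$.

If some $x_i$ were not a cut-vertex, then it would lie on a cycle. A shortest such cycle
would contain all nine vertices and have no chord, contrary to Proposition~\ref{avoid}.
\qed

\begin{theorem} \label{few}
If $G$ has at most $128$ ordinary vertices, then $X\cong Y$.
\end{theorem}
\pf Let $F$ and $x_1,\dots,x_9$ be as in Lemma~\ref{thread}. Let $F'=H$ if $F=G$, and
$F'=\overline{H}$ otherwise.

Suppose first that $F$ is a path. Then $F'$ is a path by Theorem~\ref{known}(b), and we
are done if $X$ is a graph. If $X$ is a poset, then by Proposition~\ref{rigid}(a) $Y$ is
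isomorphic to $X$ or to the reverse of $X$. Reflecting the path maps $X$ to its reverse,
unless $F=G$ and $n$ is odd. In that case the inner vertices of the path include
different numbers of sources and sinks. Kelly's Lemma, applied to posets with three
elements, then shows that $Y$ is not the reverse of $X$.

So assume that $F$, and hence $F'$, has a vertex of degree at least three. In a connected
graph with such a vertex, the {\em depth} of a leaf is its distance to the nearest such
vertex. The graph $F'$ has at most two leaves of depth at least two. Indeed, among three
such leaves any two are joined by a path that avoids the third, contrary to
Proposition~\ref{avoid}.

For $3\leq i\leq 7$ the graph $F-x_i$ has two components $A_i$ and $B_i$, in which
$x_{i-1}$ and $x_{i+1}$ respectively are leaves. If the $A_i$ are not paths, then the
depth of $x_{i-1}$ in $A_i$ is at least two and takes five different values. The same
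holds for $x_{i+1}$ in $B_i$. Each side thus gives at most two values of $i$ for which
this depth is also the depth of a leaf of $F'$. Fix another value of $i$. Put $u=x_i$,
$A=A_i$, $B=B_i$, and identify $F'-u'$ with $F-u$ by $\varphi_u$.

By Theorem~\ref{known}(b), $u'$ has two neighbours in $F'$, both of degree two. Since
$F'$ is connected, they are a leaf $a$ of $A$ and a leaf $b$ of $B$. If $A$ is not a path,
then $a=x_{i-1}$, as otherwise $x_{i-1}$ would be a leaf of $F'$ with the same depth as in
$A$. If $A$ is a path, then $a$ is one of its ends. The same applies to $B$. Thus we
obtain an isomorphism from $F$ to $F'$ by extending $\varphi_u$ with $u\mapsto u'$ and, if
necessary, reflecting a component that is a path.

One of the components, say $A$, is not a path, and the isomorphism agrees with $\varphi_u$
on it. Let $x_0$ be the neighbour of $x_1$ other than $x_2$. One of $x_1x_2$ and $x_0x_2$
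is an edge of $G$. Both pairs lie in $A$ and are split by $x_3$. So the isomorphism is
faithful, and $X\cong Y$ by Lemma~\ref{faithful}.
\qed

\section{Graphs with many ordinary vertices}

We now assume that $G$ has at least 129 ordinary vertices. Fix a diagram of $G$ and a
diagram of $H$.

A {\em limb} of an ordinary vertex $u$ is a part of $G-u$ with at least three vertices. A
limb is not a module of $G$, so $u$ is the unique vertex that splits it. In the language
of \cite{hh}, $u$ balances the limb. We denote the union of the limbs of $u$ by $W_u$.
Ordinary vertices and limbs of $H$ are defined in the same way. Note that $\varphi_u$ maps
the limbs of $u$ to the limbs of $u'$.

\subsection{The structure of limbs}

The first lemma applies to $H$ as well as to $G$.

\begin{lemma} \label{limb}
Let $M$ be a limb of $u$. Then the following statements hold:
\begin{enumerate}[label=(\alph*)]
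\item In exactly one of the two orders, $u$ lies between two vertices of $M$. The
      neighbours of $u$ in $M$ form an initial or a final segment of $M$ in that order.
      Moreover, $u$ has at most two limbs.
\item If in each of the two orders a vertex $z$ is equal or consecutive to some vertex of
      $M$, then $z\in M$.
\item The vertex $u$ has no twin, and a twin of a vertex of $M$ lies in $M$.
\item For all but at most one $x\in M$, the vertex $u$ splits $M-x$.
\end{enumerate}
\end{lemma}
\pf By Proposition~\ref{rigid}(b), $M$ is an interval in both orders of $G-u$. Since $G-u$
has at least four parts, neither $M$ nor $M+u$ is a module of $G$. So $u$ lies between two
vertices of $M$ in exactly one order, and that order decides its neighbours in $M$. In each
order $u$ lies between two vertices of at most one limb. This proves (a).

Suppose that $z\notin M$ in (b). If $z=u$, then $M+u$ is an interval in both orders of $G$,
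which is impossible. Otherwise $M+z$ is an interval in both orders of $G-u$. It is then a
proper module of $G-u$, contrary to the maximality of $M$.

A twin of $u$ outside $M$ would split $M$, and a twin of $u$ inside $M$ would make $M+u$ a
module of $G$. So $u$ has no twin. Every pair of twins is therefore a module of $G-u$ and
lies in one part. This proves (c).

Finally, for distinct $x,y\in M$ the sets $M-x$ and $M-y$ intersect and their union is $M$.
So $u$ splits one of them, which proves (d).
\qed

Call an ordinary vertex {\em light} if each of its limbs has at most 129 vertices.

\begin{lemma} \label{light}
The graph $G$ has at least $129$ light vertices.
\end{lemma}
\pf We may assume that some limb has at least 130 vertices. Let $N$ be a smallest such
limb, say a limb of $v$. By Lemma~\ref{limb}(d) there are at least 129 vertices $x\in N$
such that $v$ splits $N-x$. We show that each of them is light.

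The graph $G-v-x$ is doubly connected, and its parts are the sets $P-x$ where $P$ is a part
of $G-v$. Since $v$ has both a neighbour and a non-neighbour in this graph, $x$ is ordinary.
Let $M$ be a limb of $x$. Then $M-v$ is a proper module of $G-v-x$, so it lies in a part $P$
of $G-v$.

Suppose that $v\in M$. If $P=N$, then $M\cup N=N+v$ is a module of $G$, which is impossible.
If $P\neq N$, take $z\in M-v$. No vertex of $N-x$ splits $M$, so $v$ and $z$ have the same
neighbours in $N-x$. But $v$ splits $N-x$ and $z$ does not, a contradiction.

Hence $M\subseteq P$. Since $x$ splits $M$, it must lie in $P$, and so $P=N$. Thus
$M\subseteq N-x$, and $|M|\leq 129$ by the choice of $N$.
\qed

\begin{lemma} \label{meet}
Let $u,v$ be distinct light vertices. Let $M$ be a limb of $u$ and $N$ a limb of $v$.
\begin{enumerate}[label=(\alph*)]
\item If $u\in N$ and $v\notin M$, then $M\subseteq N$.
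\item If $u\in N$ and $v\in M$, then $v$ does not split $N-u$.
\item If $u\notin N$ and $v\notin M$, then $M\cap N$ is empty or a module of $G$.
\end{enumerate}
\end{lemma}
\pf For (a), suppose first that $M\cap N=\emptyset$. No vertex of $M$ splits $N$, so every
vertex of $N$ has the same neighbours in $M$ as $u$. Then every vertex of $N$ splits $M$, a
contradiction. Hence $M\cap N\neq\emptyset$ and $M\cup N$ is a module of $G-v$. It is proper
because it has at most 258 vertices. So it equals $N$.

For (b), we have $M\cap N=\emptyset$, as otherwise $M\cup N$ would be a proper module of $G$.
Take $z\in M-v$. Then $v$ and $z$ have the same neighbours in $N-u$, and $z$ does not split $N$.

For (c), a vertex outside $M\cap N$ lies outside $M+u$ or outside $N+v$. In either case it does
not split $M\cap N$.
\qed

Let $u,v$ be distinct light vertices. We say that $u$ is {\em below} $v$ if $u\in W_v$ and
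$v\notin W_u$. By Lemma~\ref{meet}(a), $W_u+u$ is then contained in one limb of $v$. We say that
$u$ and $v$ are {\em apart} if $W_u+u$ and $W_v+v$ are disjoint and $u',v'$ are not twins in $H$.

\begin{lemma} \label{nine}
Among any nine light vertices there are two that are apart, or two of which one is below the
other.
\end{lemma}
\pf Assume that none of the nine is below another. For two of them, $u\in W_v$ then holds if and
only if $v\in W_u$. In this case we call them {\em partners}. By Lemmas~\ref{meet}(b) and
\ref{limb}(d), each limb of a vertex contains at most one partner of that vertex.

Suppose that $u$ has two partners $v,w$, and let $N$ be the limb of $v$ that contains $u$. The
limb of $u$ that contains $w$ does not contain $v$, so it lies in $N$ by Lemma~\ref{meet}(a).
Then $N$ contains two partners $u,w$ of $v$, a contradiction. Thus each vertex has at most one
partner. We can therefore choose a set $S$ of five vertices none of which lies in a limb of
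another.

If some $u\in S$ has no limb, then $u$ is apart from at least three other vertices of $S$. So
assume that every $u\in S$ has a limb. By Lemma~\ref{limb}(c), $u'$ then has no twin. The
vertices of $S$ have at most ten limbs in total, and these are intervals of $\prec_1$ on
$V(G)\setminus S$.

No three of these limbs have a common vertex. Otherwise they belong to three different vertices
of $S$ and, being intervals, one is covered by the other two. By Lemma~\ref{meet}(c) it is then
the union of two intersecting modules of $G$, and so is itself a module, which is impossible.
The intersection graph of the limbs is thus a triangle-free interval graph. It is a forest and
has at most nine edges. Since $S$ contains ten pairs, $W_u\cap W_v=\emptyset$ for some distinct
$u,v\in S$. These two vertices are apart.
\qed

\subsection{Graphs that differ inside one limb}

\begin{theorem} \label{local}
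Suppose that $H$ is labelled so that $V(H)=V(G)$. Let $v$ be a vertex with $G-v\cong H-v$, and
let $N$ be a limb of $v$ in both graphs, with $|N|\leq 129$ and $G[N]\cong H[N]$. If $G$ and $H$
agree on every pair that is not contained in $N$, then some isomorphism from $G$ to $H$ fixes
every vertex outside $N$.
\end{theorem}
\pf Let $L$ be the graph $G[N+v]$ with root $v$. It suffices to prove that $(N,\{v\})$ is an
occurrence of $L$ in $H$. By complementing both graphs if necessary, we assume that the
complement of $G[N]$ is connected. Throughout the proof $F$ denotes either $G$ or $H$.

By Proposition~\ref{avoid} and Lemma~\ref{limb}(a), $v$ splits at most one component of $F[N]$.
Every other component is a module of $F$ and so has at most two vertices. For $i\in\{1,2\}$, let
$c_{ij}$ be the number of components of $F[N]$ that have $i$ vertices, exactly $j$ of which are
adjacent to $v$. We claim that these numbers are the same for $F=G$ and $F=H$. The sums
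$c_{10}+c_{11}$ and $c_{20}+c_{21}+c_{22}$ are the same because $G[N]\cong H[N]$.

Let $d$ be the number of neighbours that each vertex of $N$ has outside $N+v$. Each vertex
outside $N$ has the same degree in $G$ and in $H$. By Theorem~\ref{known}(b), the vertices of $N$
therefore have the same multiset of degrees in both graphs. Since $c_{10}$ is the number of
vertices of degree $d$ in $N$, the claim holds for $c_{10}$ and hence for $c_{11}$.

Next, $c_{20}$ is the number of edges inside $N$ whose ends both have degree $d+1$. By
Theorem~\ref{known}(b), $G$ and $H$ have the same total number of edges whose ends both have
degree $d+1$. For each $z\notin N$, the neighbours of $z$ in $N$ have the same multiset of
degrees in $G$ and in $H$. For $z\neq v$ this holds because $z$ does not split $N$, and for $z=v$
it follows from Theorem~\ref{known}(b). So the edges that are not inside $N$ contribute equally to
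the two totals, and the claim holds for $c_{20}$.

Suppose that all components of $F[N]$ have at most two vertices. In both graphs $v$ has the same
number $c_{11}+c_{21}+2c_{22}$ of neighbours in $N$, and the claim follows. In this case the
numbers $c_{ij}$ determine the rooted graph $F[N+v]$, so the theorem holds. We may thus assume
that $F[N]$ has a component $C_F$ with at least three vertices. This is the component that $v$
splits. So $c_{21}=0$ in both graphs, and again the claim follows.

By the claim there is a bijection $\eta:V(G)\rightarrow V(H)$ that fixes every vertex outside $N$,
maps $C_G$ onto $C_H$, and preserves the adjacency of every pair having an end outside $C_G+v$.

We now classify the occurrences $(Z,\{z\})$ of $L$ in $F$. Note that $F[Z]\cong F[N]$. If $Z=N$,
then $z=v$. Suppose that $Z\neq N$ and $Z\cap N\neq\emptyset$. We shall show that $Z$ is disjoint
from $C_F+v$.

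Assume that $z\in N+v$. If $v\in Z$, then $Z\cup N$ is a proper module of $F$. If $v\notin Z$, it
is a proper module of $F-v$ that is larger than $N$. Both are impossible. Hence $z\notin N+v$, and
no vertex of $N\setminus Z$ splits $Z$. Since $|N\setminus Z|=|Z\setminus N|$, either
$N\setminus Z$ is a single vertex, or $Z\setminus N$ contains a vertex other than $v$, which does
not split $N$. In both cases $F$ contains all or none of the possible edges between $N\setminus Z$
and $Z$. It contains none, because the complement of $F[N]$ is connected.

Suppose that $v\in Z$. The component $C_F$ contains a neighbour of $v$, so it lies in $Z$. Then
$C_F+v$ is a connected subset of $Z$ that is larger than every component of $F[N]$, contradicting
$F[Z]\cong F[N]$. So $v\notin Z$. As in Lemma~\ref{meet}(c), $Z\cap N$ is a module of $F$, and so
it has at most two vertices. It is also a union of components of $F[N]$. Therefore $Z$ is disjoint
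from $C_F+v$, as required.

Every occurrence of $L$ in $F$ thus satisfies exactly one of the following:
\begin{itemize}
\item $Z$ is disjoint from $C_F+v$;
\item $v\in Z$ and $Z$ is disjoint from $N$;
\item $Z=N$ and $z=v$.
\end{itemize}
Whether $(Z,\{z\})$ is an occurrence depends only on the pairs that have an end in $Z$. Hence
$\eta$ gives a bijection between the occurrences of the first kind in $G$ and in $H$, and the
occurrences of the second kind are the same in both graphs. The graph $G$ has an occurrence of the
third kind. By Lemma~\ref{count}, so does $H$.
\qed

\subsection{Two cards of the same type}

Let $u$ be an ordinary vertex. By Proposition~\ref{rigid}(b) we can choose a symmetry $\sigma$ such
that, once $\sigma$ has been applied to the diagram of $H$, the map $\varphi_u$ preserves both
orders of the parts of $G-u$. For $i=1,2$, let $\varepsilon_i=-1$ if the position of $u$ in the
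$i$th order of $G$ is at most the position of $u'$ in the new $i$th order of $H$. Otherwise let
$\varepsilon_i=+1$. We call $(\sigma,\varepsilon_1,\varepsilon_2)$ the {\em type} of $u$. There are
16 possible types.

In this subsection we compare vertices of one type. By changing the diagram of $H$ we assume that
their symmetry $\sigma$ is the identity.

For such a vertex $u$ we define a bijection $\psi_u:V(G)\rightarrow V(H)$. Start with $\varphi_u$.
On each two-vertex part of $G-u$, interchange the two images if this is needed to preserve
$\prec_1$. The order $\prec_2$ is then preserved on that part too, because adjacency is. Finally
put $\psi_u(u)=u'$. The map $\psi_u$ is still an isomorphism from $G-u$ to $H-u'$. If $X$ is a
poset, then by Proposition~\ref{rigid}(a) any map that sends each part of $G-u$ to its image under
$\varphi_u$ preserves the directions of the outer edges of $G-u$. This applies in particular to
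$\psi_u$. Note also that the ends of an outer edge of $G-u$ are not twins in $G$.

\begin{lemma} \label{compare}
Let $u,v$ be distinct ordinary vertices of the same type.
\begin{enumerate}[label=(\alph*)]
\item If $x\notin W_u\cup W_v\cup\{u,v\}$, then $\psi_u(x)$ and $\psi_v(x)$ are equal or are twins.
\item Let $N$ be a limb of $v$. If every limb of $u$ is contained in $N$ or disjoint from $N$, then
      $\psi_u(N-u)\subseteq\psi_v(N)$.
\end{enumerate}
\end{lemma}
\pf For $i=1,2$, let $\alpha^i_u$ be the bijection from $V(G)-u$ to $V(H)-u'$ that preserves the
$i$th order. The parts of $G-u$ and of $H-u'$ are intervals, and $\psi_u$ preserves their order and
their sizes. Hence $\psi_u(x)=\alpha^i_u(x)$ for $x\notin W_u+u$, and $\psi_u(M)=\alpha^i_u(M)$ for
each limb $M$ of $u$. The same holds for $v$.

The position of $\alpha^i_u(x)$ in the $i$th order of $H$, minus the position of $x$ in the $i$th
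order of $G$, is $0$ or $\varepsilon_i$. This is also true of $\alpha^i_v(x)$, with the same
$\varepsilon_i$. So for $x\neq u,v$ the vertices $\alpha^i_u(x)$ and $\alpha^i_v(x)$ are equal or
consecutive in the $i$th order of $H$. Two vertices that are consecutive in both orders are twins,
and (a) follows.

In (b) we have $\psi_u(N-u)=\alpha^i_u(N-u)$ and $\psi_v(N)=\alpha^i_v(N)$ for $i=1,2$. Thus every
vertex of $\psi_u(N-u)$ is, in each order, equal or consecutive to some vertex of $\psi_v(N)$. Since
$\psi_v(N)$ is a limb of $v'$, Lemma~\ref{limb}(b) applies.
\qed

\begin{lemma} \label{apart}
If two light vertices of the same type are apart, then $X\cong Y$.
\end{lemma}
\pf Let $u,v$ be the two vertices and let $R=V(G)\setminus(W_u\cup W_v)$. By
Lemma~\ref{compare}(b), $\psi_u(M)=\psi_v(M)$ for every limb $M$ of $u$ or of $v$. Hence
$\psi_u(R)=\psi_v(R)$.

For a vertex $y$ of $H$, let $[y]$ be the part of $H$ containing $y$. By Lemma~\ref{compare}(a),
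$[\psi_u(x)]=[\psi_v(x)]$ for all $x\in R\setminus\{u,v\}$. The two remaining vertices of $R$
therefore give an equality of multisets
\[ \{[u'],[\psi_u(v)]\}=\{[\psi_v(u)],[v']\}. \]
Since $[u']\neq[v']$, we get $[\psi_u(x)]=[\psi_v(x)]$ for $x=u,v$ as well. Let $\tau$ be the
permutation of $V(H)$ that equals $\psi_u\psi_v^{-1}$ on $\psi_v(R)$ and is the identity elsewhere.
It only interchanges twins, so it is an automorphism of $H$.

Label $H$ so that $\psi_u$ is the identity, and put $\rho=\tau\psi_v$. Now $G$ and $H$ agree on all
pairs that do not contain $u$. The permutation $\rho$ fixes every vertex of $R$, maps each limb of
$u$ or of $v$ onto itself, and is an isomorphism from $G-v$ to $H-v$. Define $\theta$ to be $\rho$ on
$W_u$ and the identity elsewhere. We verify that $\theta$ preserves the adjacency of every pair
$xy\neq uv$.
\begin{itemize}
\item If $x,y\notin W_u+u$, then $\theta$ fixes both, and $G$ and $H$ agree on $xy$.
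\item If $x,y\notin W_v+v$, then $\theta$ agrees with $\rho$ on both.
\item Let $x$ lie in a limb $M$ of $u$ and let $y\in W_v+v$. Since $y$ does not split $M$, the pairs
      $xy$ and $\rho(x)y$ are both edges or both non-edges of $G$. The graphs $G$ and $H$ agree on
      the latter pair.
\item Let $x=u$ and let $y$ lie in a limb $N$ of $v$. Since $u$ does not split $N$, the pairs $uy$
      and $u\rho^{-1}(y)$ are both edges or both non-edges of $G$. The map $\rho$ takes the latter
      pair to the pair $uy$ of $H$.
\end{itemize}
As $G$ and $H$ have equally many edges, $\theta$ also preserves the adjacency of $uv$. So $\theta$
is an isomorphism. It maps each part of $G-u$ to its image under $\varphi_u$, and hence is faithful.
By Lemma~\ref{faithful}, $X\cong Y$.
\qed

\begin{lemma} \label{below}
If $u,v$ are light vertices of the same type and $u$ is below $v$, then $X\cong Y$.
\end{lemma}
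\pf Let $N$ be the limb of $v$ that contains $W_u+u$, and put $W'=\psi_v(W_v)$. By
Lemma~\ref{compare}(b), $\psi_u(N-u)\subseteq\psi_v(N)$. If $v$ has a second limb, then $\psi_u$ and
$\psi_v$ map it onto the same set.

We claim that $u'\in W'$. Suppose not, and let $T$ be the part of $H$ containing $u'$. By
Lemma~\ref{limb}(c), $T$ is disjoint from $W'+v'$. So the $|T|$ vertices of $\psi_v^{-1}(T)$ lie
outside $W_v+v$, and in particular none of them is $u$. By Lemma~\ref{compare}(a), $\psi_u$ maps them
all into $T-u'$, which is too small. This proves the claim. It follows that $u'\in\psi_v(N)$ and
$\psi_u(N)=\psi_v(N)$.

Next let $w=\psi_u^{-1}(v')$. Since $\psi_u(W_v)=W'$, we have $w\notin W_v$. If $w\neq v$, then by
Lemma~\ref{compare}(a) the vertex $\psi_v(w)$ is a twin of $v'$, contrary to Lemma~\ref{limb}(c).
Hence $\psi_u(v)=v'$.

Label $H$ so that $\psi_u$ is the identity. Then $G-u=H-u$ and $G-v\cong H-v$. Moreover $N$ is a
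limb of $v$ in both graphs, and $G[N]\cong H[N]$. A vertex outside $N+v$ has the same neighbours in
$N-u$ in both graphs and splits $N$ in neither. So it has the same adjacency to $u$ in both. Thus
$uv$ is the only pair not contained in $N$ on which $G$ and $H$ might differ. But $G$ and $H$ have
equally many edges, and so do $G[N]$ and $H[N]$. Hence the graphs agree on $uv$ too.

By Theorem~\ref{local} there is an isomorphism $\theta$ from $G$ to $H$ that agrees with $\psi_u$
outside $N$. It remains to check that $\theta$ is faithful. The quotient of $G-v$ is connected and
is not a star. So some outer edge $ab$ of $G-v$ has no end in $N$. The set $\{a,b\}$ meets two parts
of $G-v-u$, and hence it is not a module of $G-u$. Since $a,b\notin W_u$, the edge $ab$ is an outer
edge of $G-u$. If $X$ is a poset, its direction is therefore preserved by $\psi_u$, and so by
$\theta$. By Lemma~\ref{faithful}, $X\cong Y$.
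\qed

\begin{theorem} \label{many}
If $G$ has at least $129$ ordinary vertices, then $X\cong Y$.
\end{theorem}
\pf By Lemma~\ref{light} there are $129=16\cdot 8+1$ light vertices, so nine of them have the same
type. By Lemma~\ref{nine}, two of these nine satisfy the hypothesis of Lemma~\ref{apart} or of
Lemma~\ref{below}.
\qed

\section{Conclusion}

Theorem~\ref{main} follows from Theorem~\ref{known}(c) and Theorems~\ref{modules}, \ref{few} and
\ref{many}.

Greenwell \cite{greenwell} proved that a reconstructible graph with at least four edges and no
isolated vertex is also determined by its edge-deleted subgraphs. Hence the Edge Reconstruction
Conjecture holds for all permutation graphs with at least 1600 vertices and no isolated vertex.

The bound 1600 has not been optimized. It comes from the 129 vertices needed in
Theorem~\ref{many}, through Lemmas~\ref{count} and \ref{thread}. These estimates are far from the
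range that has been checked by computer \cite{mckay}, and removing the bound from
Theorem~\ref{main} remains an open problem.

Circle graphs generalize permutation graphs, and their chord diagrams are essentially unique in the
absence of non-trivial splits. The symmetries of a chord diagram include rotations, so the number of
types is no longer bounded. It would be interesting to know whether the comparison of two cards can
still be used to reconstruct large circle graphs.

\end{document}
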